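# Quantum Extremal Islands for Bounded Regions: A Covariant Critical Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a bounded bath region has a quantum extremal island in the $d$-dimensional braneworld black holes of Chen, Myers, Neuenfeld, Reyes and Sandor. We assume neither a symmetric region nor a static slice. For $d\ge4$ and non-negative DGP coupling, there is a positive brane angle below which no bounded region, of any shape and on any Cauchy slice, has an island. The range $\theta_B\le\pi/6$ is always covered. This holds for the extremal black hole and, at all times, for the non-extremal one. In this range, the Page transition seen in entropy densities is therefore realized by no bounded region. For $d=3$ the conclusion is reversed: bounded regions with islands exist at every angle, even at zero temperature. For $d\ge4$ we bracket the threshold using one first-order ODE and show that it lies below the known static critical angle. The main tool is an isoperimetric inequality for all complete maximal hypersurfaces of AdS$_d$. A compact horizon restores the transition, and in that case we derive the unitarity bound on the Page curve.

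## 1 Introduction

If a black hole is an ordinary quantum system, the entropy of its radiation cannot grow forever and must follow the Page curve [1]. Semiclassical gravity reproduces this behaviour [2,3] when the entropy of a region $\mathbf R$ in a non-gravitating bath is evaluated with the island rule [4],

$$
S(\mathbf R)=\min\,\underset{I}{\rm ext}\left[S_{\rm QFT}(\mathbf R\cup I)+\frac{A(\partial I)}{4G_N}\right].\tag{1.1}
$$

Above two dimensions the first term is hard to compute, and most explicit results come from doubly holographic models [5–8]. The model of [7,8] has three descriptions. The first is a $d$-dimensional CFT with a conformal defect. The second is gravity on an AdS$_d$ brane coupled to a bath. The third is Einstein gravity in AdS$_{d+1}$ with a Karch–Randall brane [9], which meets the boundary at an angle $\theta_B$ and carries a DGP term [10] of strength $\lambda_b$. An island is present when the extremal surface of $\mathbf R$ crosses the brane. The brane theory approaches Einstein gravity at small $\theta_B$.

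Ref. [8] used this model to extend the analysis of [11] to any dimension, taking $\mathbf R$ to be the complement of an infinite belt around the defect. Comparing areas per unit transverse volume gave two conclusions. The massless hyperbolic black hole has a Page transition at every brane angle. The extremal black hole in $d\geq3$ has no island below a critical angle $\theta_c$. The dependence on the shape of $\mathbf R$ was left open, as was a full demonstration that the island arrives early enough for unitarity.

Critical angles and Page curves have since been studied for black strings [12–15], and Page curves for massive black holes in $d=2$ [16]. Corners, discs and other shapes have been treated on static slices [17,18]. To our knowledge, all existing results on the critical angle assume a homogeneous entangling surface or a static slice. An experiment, however, collects radiation in a finite region at a late time. Compact islands are also the ones at issue in the debate over gravitational dressing [19,20].

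Here we remove both assumptions. We call $\mathbf R$ *bounded* if it stays away from the defect on the global boundary cylinder. Every finite region at a positive distance from the defect qualifies. Throughout, $d\ge3$, $0<\theta_B<\pi/2$ and $\lambda_b\ge0$, and entropies are defined by the maximin prescription [21].

The results involve a non-decreasing function $\Theta(h)$, defined in section 4.1, which also depends on $d$ and $\lambda_b$. It vanishes only at $h=0$ and satisfies $\Theta(d-2)=\theta_c$. Set

$$
h_-=d-2-\sqrt{\frac{d-1}{2}},\qquad
h_{\rm BH}=(d-3)\sqrt{\frac{d-1}{d-2}},\qquad
h_+=(d-2)\left[1-\frac1{(d-2)^2}\right]^{\frac{d-1}{2}}.\tag{1.2}
$$

We prove three statements.

**(A)** If $\theta_B\le\Theta(h_-)$, no bounded region on any Cauchy slice has an island. For every $d\ge4$ this includes all $\theta_B\le\pi/6$.

**(B)** If $\theta_B\le\Theta(h_{\rm BH})$, no bounded region on a constant-time slice of the non-extremal black hole has an island, however late the slice.

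**(C)** If $\theta_B>\Theta(h_+)$, bounded regions with islands exist. They occur on every sufficiently late constant-time slice of the non-extremal black hole, and also in the flat bath of the extremal one.

The first few values are:

| $d$ | $h_-$ | $h_{\rm BH}$ | $h_+$ | static value $d-2$ |
|---|---|---|---|---|
| 3 | 0 | 0 | 0 | 1 |
| 4 | 0.775 | 1.225 | 1.299 | 2 |
| 5 | 1.586 | 2.309 | 2.370 | 3 |
| 6 | 2.419 | 3.354 | 3.404 | 4 |

Thus a range of angles in which all bounded regions are free of islands exists if and only if $d\ge4$.

The proof of (A) and (B) combines maximin with a flow argument of the kind used for bit threads [22]. The new ingredient is the isoperimetric inequality (3.5). For (C) we establish an island without locating it, a strategy due to [23], and we bound areas using timelike hypersurfaces, as in [24].

Section 2 sets up the model, and section 3 derives the isoperimetric inequality. Section 4 proves (A). Section 5 proves (B) and (C) and returns to the information paradox. Section 6 discusses the results and what remains open.

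## 2 Braneworld framework

### 2.1 Bulk and brane geometries

We set the AdS radius to one and write $n=d-1$. The bulk consists of two copies of the region $\mu\le\mu_B$ of

$$
ds^2=d\mu^2+c^2\,ds^2_{{\rm AdS}_d},\qquad c\equiv\cosh\mu,\qquad \sinh\mu_B=\cot\theta_B,\tag{2.1}
$$

glued along the brane at $\mu=\mu_B$. The bath lies at $\mu\to-\infty$, and the full boundary is $\mathbb R\times S^{d-1}$ with the defect on the equator. We call the totally geodesic AdS$_d$ at $\mu=0$ the *midplane*, and the region $0\le\mu\le\mu_B$ the *slab*. Both reach the boundary only at the defect.

Each side embeds in the quadric $\langle X,X\rangle=-1$ of $\mathbb R^{d,2}$, with coordinates $(T_1,T_2,X_1,\dots,X_d)$ and $X_2=\sinh\mu$. Boundary points correspond to null rays.

Both black holes of [8] are patches of this spacetime. The extremal one is a Poincaré patch whose spatial infinity lies on the defect. The exteriors of the non-extremal one are the two wedges $|T_1|<|X_1|$, where

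$$
ds^2=-(r^2-1)d\tau^2+\frac{dr^2}{r^2-1}+r^2\left(d\chi^2+\cosh^2\!\chi\,dH_{d-2}^2\right),\qquad X_2=r\sinh\chi.\tag{2.2}
$$

When both baths are evolved to time $\tau\ge0$, their slices join into one Cauchy slice of the cylinder,

$$
T_1=|X_1|\tanh\tau,\qquad T_2>0.\tag{2.3}
$$

A surface $\Sigma$ meeting the brane in $\sigma$ is assigned the entropy $\mathcal A/4G_{\rm bulk}$, where [7,8]

$$
\mathcal A(\Sigma)=A(\Sigma)+\frac{2\lambda_b}{d-2}\,A(\sigma).\tag{2.4}
$$

We attribute half of the brane term to each side. It is convenient to define

$$
g=g_0+g_1,\qquad g_0=\int_0^{\mu_B}c^{n-1}d\mu,\qquad g_1=\frac{\lambda_b}{d-2}\cosh^{n-1}\!\mu_B.\tag{2.5}
$$

The part of the bifurcation surface inside the two slabs then has entropy

$$
S_{\rm BH}=\frac{2g\,{\rm vol}_\perp}{4G_{\rm bulk}},\tag{2.6}
$$

where ${\rm vol}_\perp$ is the transverse volume. At small $\theta_B$ this is the Bekenstein–Hawking entropy on the brane.

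### 2.2 Bounded regions and their entropy

Take a piecewise smooth acausal Cauchy slice of the boundary. It meets the defect in a sphere $\gamma$, which divides it into two halves $\mathbf B_\pm$. A bounded region is a closed region $\mathbf R=\mathbf R_+\cup\mathbf R_-$, with $\mathbf R_\pm\subset\mathbf B_\pm$, that is disjoint from $\gamma$. It need not be connected or reflection symmetric.

We use the HRT prescription [25] in its maximin form,

$$
4G_{\rm bulk}\,S(\mathbf R)=\max_{\mathcal C}\ \min_{\Sigma\subset\mathcal C}\mathcal A(\Sigma).\tag{2.7}
$$

Here $\mathcal C$ is a complete achronal slice containing $\partial\mathbf R$, and $\Sigma$ is homologous to $\mathbf R$. An HRT surface is an extremal surface that is minimal on a maximizing slice. We say that $\mathbf R$ has no island if some HRT surface avoids the brane, and that it has an island otherwise.

Under the null energy condition, Wall showed that maximin selects the extremal surface of least area [21]. A brane of positive tension obeys this condition. For $\lambda_b>0$ we take eq. (2.7) as the covariant definition of the entropy. Surfaces with a common boundary are always compared with the same UV cutoff.

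We will apply two results of [21] in *empty* AdS.

**(W1)** The null boundary of the entanglement wedge meets any slice through $\partial\mathbf R$ in a homologous surface whose area is at most that of the HRT surface (theorems 3 and 6 there).

**(W2)** If $\mathbf R\subset\mathbf B$, their HRT surfaces are minimal on a common slice, and their homology regions on it are nested (theorem 17 and its proof).

## 3 Maximal slices of the midplane

### 3.1 The extremal surface of half the bath

An acausal sphere $\gamma$ bounds a unique complete maximal spacelike hypersurface $M$ of AdS$_d$ [26,27], and every properly embedded maximal spacelike hypersurface is complete [28]. Ishihara's theorem [29] (see also [30]) states that the extrinsic curvature of any such $M$ obeys

$$
K_{ij}K^{ij}\le n.\tag{3.1}
$$

We place $M$ in the midplane. Since the midplane is totally geodesic, $M$ is an extremal surface of AdS$_{d+1}$.

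It is the only achronal extremal surface of empty AdS anchored on $\gamma$. To see this, recall that on such a surface every linear function of $X$ satisfies $\nabla^2F=nF$. Choose distinct points $q_1,q_2\in\gamma$ and take $F=-\langle X,q_1+q_2\rangle$. Achronality gives $F\ge0$, and the strong maximum principle gives $F>0$. Since $\gamma$ is acausal and lies in $X_2=0$, the ratio $X_2/F$ tends to zero at infinity. It also obeys $\nabla\cdot[F^2\nabla(X_2/F)]=0$, so it vanishes identically. The surface therefore lies in the midplane, where it must equal $M$.

In particular, $M$ is the HRT surface of $\mathbf B_\pm$ in empty AdS. Note also that every point of the midplane outside $M$ is timelike related to $M$. An achronal slice containing $M$ thus meets the midplane nowhere else, and the entanglement wedge of $\mathbf B_\pm$ in empty AdS lies in $\mu\le0$.

### 3.2 An isoperimetric inequality

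For a general $\gamma$ the geometry of $M$ is not known explicitly. Nevertheless, we can construct an expanding unit vector field on it.

Embed AdS$_d$ in $\mathbb R^{n,2}$, and let $N$ be the future unit normal of $M$ at the point $x$. Then

$$
\mathbb R^{n,2}=T_xM\oplus{\rm span}(x,N),
$$

where the first summand is positive definite and the second is negative definite. Fix a totally null two-plane $\mathcal P\subset\mathbb R^{n,2}$. Since $T_xM$ contains no nonzero null vector, the projection of $\mathcal P$ to ${\rm span}(x,N)$ is an isomorphism. Hence there are unique smooth tangent fields $e,f$ such that

$$
\xi=x+e\in\mathcal P,\qquad \eta=N+f\in\mathcal P.\tag{3.2}
$$

All inner products in $\mathcal P$ vanish, so $e$ and $f$ are orthonormal.

Let $Y$ be tangent to $M$ and let $D$ be the flat derivative, so that $D_Yx=Y$ and $D_YN=KY$. Because $\mathcal P$ is fixed, $D_Y\xi$ is a combination of $\xi$ and $\eta$. Differentiating $\langle\xi,x\rangle=-1$ and $\langle\xi,N\rangle=0$ determines the coefficients:

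$$
D_Y\xi=\langle e,Y\rangle\,\xi+K(e,Y)\,\eta.
$$

The tangential part of this equation is

$$
\nabla_Ye=\langle e,Y\rangle\,e+K(e,Y)\,f-Y.\tag{3.3}
$$

Now set $w=-e$ and take the trace. Orthonormality gives $2K(e,f)^2\le K_{ij}K^{ij}$, so eq. (3.1) yields

$$
|w|=1,\qquad \nabla\cdot w=n-1-K(e,f)\ \ge\ n-1-\sqrt{n/2}=h_-.\tag{3.4}
$$

Integrating over any compact domain $\Omega\subset M$, we obtain

$$
\boxed{\ {\rm Area}(\partial\Omega)\ \ge\ \left(d-2-\sqrt{\tfrac{d-1}{2}}\right){\rm Vol}(\Omega).\ }\tag{3.5}
$$

The constant is independent of $\gamma$ and is positive for $d\ge4$. When $K=0$, eq. (3.4) gives $\nabla\cdot w=n-1$ and reproduces the classical inequality in hyperbolic space [31]. For $d=3$ no positive constant is possible, since AdS$_3$ contains a flat maximal surface, namely the surface $r=r_c$ of section 5.1.

## 4 Bounded regions on arbitrary slices

### 4.1 A family of critical angles

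For $h>0$, consider

$$
\phi'(\mu)=-\frac hc\sqrt{c^{2n}-\phi^2},\qquad\phi(0)=1.\tag{4.1}
$$

We follow the solution until it reaches zero and set $\phi=0$ afterwards. A solution exists because the right-hand side is continuous, and it decreases strictly while positive. Writing $\phi=c^n\cos\alpha$, we have $0<\alpha\le\pi/2$ for $\mu>0$ and

$$
\alpha'=\frac hc+n\tanh\mu\,\cot\alpha,\qquad\alpha(0)=0.\tag{4.2}
$$

The right-hand side decreases with $\alpha$ and increases with $h$. By comparison, the solution is unique and increases strictly with $h$.

Since $\phi(\mu_B)$ decreases with $\mu_B$ while $g_1$ does not, we may define $\Theta(h)$ by

$$
\theta_B\le\Theta(h)\iff\phi(\mu_B)\le h\,g_1\iff\cos\alpha(\mu_B)\le\frac{h\lambda_b}{d-2}\sin\theta_B.\tag{4.3}
$$

We also set $\Theta(0)=0$. The function $\Theta$ increases strictly until it reaches $\pi/2$, which happens when $h\lambda_b=d-2$.

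There is a simple sufficient condition for eq. (4.3). From $c^{2n}-\phi^2\ge c^{2n}(1-\phi^2)$ we get $(\arccos\phi)'\ge hc^{n-1}$ while $\phi>0$. Hence either $\phi(\mu_B)=0$, or $\phi(\mu_B)\le\cos(hg_0)\le\frac\pi2-hg_0$. In both cases,

$$
hg\ge\frac\pi2\quad\Longrightarrow\quad\theta_B\le\Theta(h).\tag{4.4}
$$

As $g$ diverges at small angles, $\Theta(h)>0$ for every $h>0$.

### 4.2 No-island phase

Let $\mathbf R$ be bounded. Suppose that the associated $M$ carries a vector field with $|w|\le1$ and $\nabla\cdot w\ge h>0$, and that $\theta_B\le\Theta(h)$. Let $\Sigma_\pm$ be the HRT surfaces of $\mathbf R_\pm$, each computed separately in empty AdS. We will show that $\Sigma_+\cup\Sigma_-$ is an HRT surface of the braneworld.

**Choice of slice.** By (W2), $\Sigma_\pm$ and $M$ are minimal on a common slice $\mathcal C_\pm$ of empty AdS, and $\Sigma_\pm$ lies in $\mu\le0$. On each side we keep the part of $\mathcal C_\pm$ with $\mu\le0$. We continue it through the slab as $[0,\mu_B]\times M$, with metric

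$$
d\mu^2+c^2ds_M^2.\tag{4.5}
$$

The two sides match at the brane. In global static coordinates, each piece is the graph of a time function that is 1-Lipschitz in the optical metric. This property survives the gluing, so the result is a complete achronal slice $\mathcal C$.

**A flow in the slab.** On the geometry (4.5), define

$$
V=c^{-n}\left(\phi\,\partial_\mu-\frac{\phi'}h\,w\right).\tag{4.6}
$$

Eq. (4.1) and $\phi'\le0$ give

$$
|V|^2\le c^{-2n}\left(\phi^2+\frac{c^2\phi'^2}{h^2}\right)\le1,\qquad
\nabla\cdot V=c^{-n}\phi'\left(1-\frac{\nabla\cdot w}h\right)\ge0.\tag{4.7}
$$

Where $\phi$ reaches zero, only the tangential component of $V$ jumps, so no source appears there.

**Lower bound.** Let $\Sigma\subset\mathcal C$ be any surface homologous to $\mathbf R$, with homology region $\mathcal H$. By approximation, we may take it transverse to the midplanes and the brane. Because $\mathbf R$ avoids $\gamma$, the part of $\mathcal H$ in either slab is compact.

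Fix one side, and let $\Omega_0,\Omega_B\subset M$ be the cross-sections of $\mathcal H$ at $\mu=0$ and $\mu=\mu_B$. The divergence theorem and eq. (4.7) give

$$
{\rm Vol}(\Omega_0)\le A(\Sigma\cap{\rm slab})+\phi(\mu_B)\,{\rm Vol}(\Omega_B),\tag{4.8}
$$

with volumes measured in $ds_M^2$. For the last term we use eq. (4.3), followed by the divergence theorem for $w$:

$$
\phi(\mu_B)\,{\rm Vol}(\Omega_B)\le hg_1{\rm Vol}(\Omega_B)\le g_1\,{\rm Area}(\partial\Omega_B)=\frac{\lambda_b}{d-2}A(\sigma).\tag{4.9}
$$

Thus replacing the part of $\Sigma$ in the slab by the cap $\Omega_0$ does not increase this side's contribution to $\mathcal A$. The capped surface lies on $\mathcal C_\pm$ and is homologous to $\mathbf R_\pm$, so its area is at least $A(\Sigma_\pm)$. Adding the two sides,

$$
\mathcal A(\Sigma)\ge A(\Sigma_+)+A(\Sigma_-).\tag{4.10}
$$

**Upper bound.** The entanglement wedges bounded by $\Sigma_\pm$ lie in $\mu\le0$, where the geometry is that of empty AdS. By (W1), every slice in eq. (2.7) contains a homologous surface which avoids the brane and has area at most $A(\Sigma_+)+A(\Sigma_-)$.

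It follows that $\mathcal C$ is a maximizing slice and that $\Sigma_+\cup\Sigma_-$ is minimal on it. There is no island, and

$$
S(\mathbf R)=S_0(\mathbf R_+)+S_0(\mathbf R_-),\tag{4.11}
$$

where $S_0$ is the vacuum entropy of the CFT without a defect.

By eq. (3.4), we may always take $h=h_-$. For $d\ge4$ and $\theta_B\le\pi/6$ we have $\cosh\mu_B\ge2$, and hence

$$
h_-g\ge\left(2-\sqrt{3/2}\right)\left(\sqrt3+\tfrac12\,{\rm arccosh}\,2\right)>1.85>\frac\pi2.
$$

With eq. (4.4), this completes the proof of (A).

### 4.3 Extremal horizon at $T=0$

On a slice of constant Poincaré time, $M$ is totally geodesic and we may take $h=d-2$. This case reproduces the critical angle of [8].

In Poincaré coordinates, the extremal surfaces of flat belts obey $\sin\omega=(z/z_*)^n$, where $\omega$ is the angle between the tangent and the $z$-axis. Let $\vartheta$ be the polar angle about the defect, measured from the midplane, so that $\tan\vartheta=\sinh\mu$. The surface meets the radial direction at the angle $\alpha=\omega-\vartheta$. In terms of the flat arclength $l$, we have $d\omega/dl=n\sin\omega/z$ and $d\vartheta/dl=\sin\alpha\cos\vartheta/z$. Therefore

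$$
\frac{d\alpha}{d\vartheta}=n-1+n\tan\vartheta\cot\alpha,\tag{4.12}
$$

which is eq. (4.2) with $h=d-2$. In [8], $\theta_c$ is the angle at which the surface of a zero-width belt satisfies the brane condition $\cos\alpha=\lambda_b\sin\theta_B$. Comparison with eq. (4.3) gives $\Theta(d-2)=\theta_c$.

Since $h_+<d-2$, we have $\Theta(h_+)<\theta_c$ whenever $\lambda_bh_+<d-2$. This includes $0\le\lambda_b<1$, where $\theta_c<\pi/2$. Statement (C) will therefore produce islands at angles where no static region has one.

## 5 Black hole at finite temperature

### 5.1 No-island phase at all times

For the slice (2.3), $M$ is the Hartman–Maldacena surface [32] at $\chi=0$, which we denote by $M_\tau$. It was computed in section 3.4 of [8]. In terms of proper length $s\in\mathbb R$,

$$
ds^2_{M_\tau}=ds^2+r(s)^2dH^2_{n-1},\qquad \dot r^2=r^2-1+\frac{P^2}{r^{2n-2}},\tag{5.1}
$$

where $P^2=(1-r_*^2)r_*^{2n-2}$ and $r_*$ is the minimum radius. Define

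$$
r_c^2=\frac{n-1}n,\qquad v_k=\max_{0\le\psi\le\pi/2}\cos\psi\,\sin^{k-1}\!\psi=\frac{(k-1)^{(k-1)/2}}{k^{k/2}},\tag{5.2}
$$

with $v_1=1$. Then $r_c<r_*\le1$ and $|P|<v_n$. As $\tau\to\infty$ we have $r_*\to r_c$, so $M_\tau$ converges smoothly on compact sets to the surface $r=r_c$ behind the horizon.

For $d\ge4$ the symmetry lets us improve on eq. (3.4). Let $\hat w$ be a unit field on $H_{n-1}$ with divergence $n-2$. Put $q=P^2/r^{2n}$ and $\nu=\dot r/r$. Eq. (5.1) gives

$$
1-\nu^2=\frac{1-qr^2}{r^2},\qquad \frac{\ddot r}r=1-(n-1)q,
$$

and $qr^2\le1/n$. The unit vector field

$$
w=\nu\,\partial_s+\frac{\sqrt{1-\nu^2}}r\,\hat w\tag{5.3}
$$

therefore has divergence

$$
\nabla\cdot w=\frac{\ddot r}r+(n-2)\nu^2+(n-2)\frac{\sqrt{1-\nu^2}}r
=n-1-q-\frac{n-2}{r^2}\left(1-\sqrt{1-qr^2}\right).\tag{5.4}
$$

Both subtracted terms increase with $P^2$ and decrease with $r$. We obtain a lower bound by setting $P=v_n$ and $r=r_c$, where $q=1/(n-1)$:

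$$
\nabla\cdot w\ge(n-2)\sqrt{\frac n{n-1}}=h_{\rm BH}.\tag{5.5}
$$

The bound is independent of $\tau$, so section 4.2 proves (B).

### 5.2 Island phase

Now let $\theta_B>\Theta(h_+)$. We choose a bounded region whose only no-island candidate is known exactly. We then show that this candidate is not minimal on any slice containing it.

**The region.** Let $\mathbf B_\tau$ be the closed half $X_2\le0$ of the slice (2.3), with boundary $\gamma_\tau$. Consider the boost

$$
\Lambda_\epsilon:\ (T_2,X_2)\mapsto(T_2\cosh\epsilon-X_2\sinh\epsilon,\ X_2\cosh\epsilon-T_2\sinh\epsilon),\qquad\epsilon>0.\tag{5.6}
$$

Since $T_2>0$ on $\mathbf B_\tau$, the region $\mathbf R_+=\Lambda_\epsilon\mathbf B_\tau$ lies in $X_2<0$. Let $\mathbf R_-$ be its mirror image. Their union $\mathbf R$ is bounded.

Suppose that $\mathbf R$ has no island. By section 3.1, its HRT surface $\Sigma$ equals $\Lambda_\epsilon M_\tau$ on each side. It is minimal on some slice $\mathcal C$, about which we assume nothing further. That slice meets the boosted midplane only in $\Sigma$, so the homology region on each side is

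$$
\mathcal H=\mathcal C\cap\{X_2\cosh\epsilon+T_2\sinh\epsilon<0\}.\tag{5.7}
$$

**A competing surface.** Behind the future horizon we use the coordinates

$$
ds^2=d\mu^2+c^2\left(-d\psi^2+\cos^2\!\psi\,da^2+\sin^2\!\psi\,dH^2_{n-1}\right),\qquad0<\psi<\frac\pi2.\tag{5.8}
$$

On the midplane $r=\sin\psi$. Let $|y|$ be the distance from a fixed point of $H_{n-1}$. On both sides of the brane, define the spacetime region

$$
\mathcal U=\{-\delta<\mu\le\mu_B,\ \ |a|<\ell,\ \ |y|<\beta(\mu),\ \ 0<\psi<\pi/2\},\tag{5.9}
$$

where $\beta>0$ is Lipschitz and is constant for $\mu\le0$. Let $m(\mu)$ and $p(\mu)$ be the volume and boundary area of the ball of radius $\beta(\mu)$ in $H_{n-1}$, so that $m'=p\beta'$.

We enlarge $\mathcal H$ to $\mathcal H\cup(\mathcal U\cap\mathcal C)$. This removes $\Sigma\cap\mathcal U$ from the surface and adds part of $\partial\mathcal U\cap\mathcal C$. As $\tau\to\infty$ and $\epsilon\to0$, $\Sigma$ approaches the surface $r=r_c$, whose area density in $(a,y)$ is $v_n$. The area removed on each side is thus at least

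$$
2\ell\,v_n\,m(0)-o(1).\tag{5.10}
$$

The closure of $\mathcal U$ is compact. For small $\epsilon$, eq. (5.7) therefore shows that the face $\mu=-\delta$ meets $\mathcal C$ only inside $\mathcal H$, and adds no area. The rest of $\partial\mathcal U$ consists of the side wall $|y|=\beta(\mu)$ and the end walls $a=\pm\ell$. We include $\psi=0$ and $\psi=\pi/2$ in these walls, which accounts for the loci where the coordinates degenerate.

Each wall is ruled by timelike $\psi$-lines, and $\mathcal C$ meets each line at most once. The intersection is thus a graph over a subset of the remaining coordinates. Dropping the term $-c^2d\psi^2$ from its metric can only increase its area. For any $\mathcal C$, the area element on the side wall is consequently at most

$$
c^{n-1}\cos\psi\,(\sin\psi\,\sinh\beta)^{n-2}\sqrt{1+c^2\beta'^2\sin^2\psi}
\ \le\ c^{n-1}\sinh^{n-2}\!\beta\,\sqrt{v_{n-1}^2+v_n^2c^2\beta'^2}.\tag{5.11}
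$$

The same estimate bounds the brane term of the side wall by $2\ell\,g_1v_{n-1}p(\mu_B)$ per side. The end walls contribute at most $2\int c^{n-1}m\,d\mu+2g_1m(\mu_B)$, which is independent of $\ell$.

Write $\tilde p=(v_{n-1}/v_n)\,p$. The change in $\mathcal A$ on each side then obeys

$$
\frac{\Delta\mathcal A}{2\ell v_n}\le\int_0^{\mu_B}c^{n-1}\sqrt{\tilde p^2+c^2m'^2}\,d\mu+g_1\tilde p(\mu_B)-m(0)+O(\ell^{-1})+O(\delta)+o(1).\tag{5.12}
$$

It suffices to find a profile for which the first three terms have a negative sum. We can then take $\ell$ large and $\delta$ small, and finally $\tau$ large and $\epsilon$ small.

**Case $d=3$.** Here $H_{n-1}$ is a line, so $m=2\beta$ and $\tilde p=4$. For constant $\beta$ the sum is $4g-2\beta$. It is negative for $\beta>2g$, whatever the values of $\theta_B$ and $\lambda_b$.

**Case $d\ge4$.** For large balls, $\tilde p/m\to(n-2)v_{n-1}/v_n=h_+$. Since we may multiply $m$ by a large constant, it is enough to find a positive profile with $E[m]<0$, where

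$$
E[m]=\int_0^{\mu_B}c^{n-1}\sqrt{h_+^2m^2+c^2m'^2}\,d\mu+h_+g_1m(\mu_B)-m(0).\tag{5.13}
$$

Let $\phi$ and $\alpha$ solve eqs. (4.1) and (4.2) with $h=h_+$. Take $m=1$ on a short interval $[0,\kappa]$, and let $cm'=-h_+m\cot\alpha$ on $[\kappa,\mu_B]$. On the second interval, the integrand is $h_+c^{n-1}m/\sin\alpha=-(\phi m)'$. Since $\phi(\kappa)\le1$,

$$
E[m]\le O(\kappa)-\left[\phi(\mu_B)-h_+g_1\right]m(\mu_B).\tag{5.14}
$$

The bracket is positive because $\theta_B>\Theta(h_+)$.

To estimate $m(\mu_B)$, choose $b$ with $h_+<b<h_++n/b$. Then $b\mu$ is a subsolution of eq. (4.2) near $\mu=0$, so $\alpha\ge b\mu$ there. Hence

$$
m(\mu_B)=\exp\left(-h_+\int_\kappa^{\mu_B}\frac{\cot\alpha}c\,d\mu\right)\ge C\,\kappa^{h_+/b},\tag{5.15}
$$

with $C>0$ independent of $\kappa$. The exponent is less than one, so $E[m]<0$ for small $\kappa$.

In both cases $\Delta\mathcal A<0$, which contradicts the minimality of $\Sigma$. Therefore $\mathbf R$ has an island for all sufficiently large $\tau$ and small $\epsilon$.

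**Placing the region.** For $x\in\mathbf B_\tau$, the boost strictly increases $T_2$. For any $x'\in\gamma_\tau$ we thus have

$$
\langle\Lambda_\epsilon x,x'\rangle=\langle x,x'\rangle-\left[T_2(\Lambda_\epsilon x)-T_2(x)\right]T_2(x')<0,
$$

so $\mathbf R$ is spacelike separated from $\gamma_\tau$. Take any point of $\gamma_\tau$ as the spatial infinity of a Poincaré patch. Then $\mathbf R$ is a compact region in the flat bath of the extremal black hole.

Similarly, the points of the slice (2.3) that are causally related to $\mathbf R$ form a bounded region whose domain of dependence contains $\mathbf R$. By entanglement wedge nesting, which we apply to the braneworld as in [8], that region also has an island. This completes the proof of (C).

### 5.3 The information paradox

Statement (B) may seem to conflict with the Page curves of [8], and eq. (5.12) shows where the two calculations differ. A comparison per unit transverse volume keeps the end walls and omits the side wall. For $d=3$ the side wall of a long region is indeed negligible. For $d\ge4$ the boundary of a domain in $H_{d-2}$ is comparable to its volume. The cost of the side wall then grows with the length $\ell$ of the interior, just as the removed area does.

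The side wall is absent if $H_{d-2}$ is replaced by a compact quotient. The field $w$ does not descend to the quotient, and the comparison in [8] then needs no infrared regulator. In this setting we can show that the entropy saturates early enough for unitarity.

Let $\mathbf R$ be the region $|\chi|\ge\chi_\Sigma$ in both baths. Define $\zeta^2=X_1^2+X_2^2-T_1^2$, impose the cutoff $\zeta\le\zeta_{\rm UV}$, and set

$$
a_{\rm UV}=\int_0^{\zeta_{\rm UV}}(1+\zeta^2)^{\frac{d-3}2}d\zeta.
$$

By purity and subadditivity, $S(\tau)$ is at most twice the entropy of a single belt. That entropy is independent of $\tau$ and is found by minimizing on the static slice $T_1=0$. In polar coordinates on the $(X_1,X_2)$ plane, this slice has metric

$$
\frac{d\zeta^2}{1+\zeta^2}+\zeta^2d\varphi^2+(1+\zeta^2)\,dH^2_{d-2}.
$$

On each side, take the trial surface that runs radially from the edge of the belt to $\zeta=0$ and then follows the bifurcation surface through the slab. This gives

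$$
4G_{\rm bulk}\,S(\tau)\le4\,(a_{\rm UV}+g)\,{\rm vol}_\perp.\tag{5.16}
$$

To interpret the first term, note that the entangling surfaces on one side lie in the directions

$$
(T_1,X_1,X_2)\propto(\sinh\tau,\ \pm\cosh\tau,\ -\sinh\chi_\Sigma).
$$

Conservation of the $SO(2,1)$ charges confines the homogeneous no-island surface to the plane spanned by these directions. At $\tau=\chi_\Sigma$ this is the null plane $T_1=-X_2$. There $\zeta=|X_1|$, and the terms $dT_1^2$ and $dX_2^2$ cancel in the metric. The area is therefore $2a_{\rm UV}{\rm vol}_\perp$ on each side. Using eq. (2.6), we conclude that

$$
S(\tau)\le S_{\text{no-island}}(\tau=\chi_\Sigma)+2S_{\rm BH}\qquad\text{for all }\tau.\tag{5.17}
$$

The time $\tau=\chi_\Sigma$ is when radiation emitted at $\tau=0$ reaches $\mathbf R$. The entropy never exceeds its Hawking value at that moment by more than the entropy of the two black holes. No small-angle approximation is involved.

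## 6 Discussion

We may summarize the results by defining a covariant critical angle $\theta_{\rm cov}$, the largest angle below which no bounded region has an island. We have shown that

$$
\Theta(h_-)\le\theta_{\rm cov}\le\Theta(h_+).\tag{6.1}
$$

It vanishes for $d=3$ and is at least $\pi/6$ for $d\ge4$.

### Non-extremal black holes

For $d\ge4$, eq. (4.11) holds throughout the small-angle regime where the brane theory approaches Einstein gravity. At leading order in the central charge, the entropy of a bounded region is then independent of the defect, and bounded regions on opposite sides of it share no mutual information. This raises no paradox, since the uncompactified horizon has infinite entropy. It does mean that the Page transition of [8] cannot be reached as a limit of bounded regions. It should be read as a statement about compact horizons, where eq. (5.17) applies.

### Extremal black holes

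The absence of islands found in [8] for flat belts extends to all bounded shapes and all slices when $d\ge4$, though with a smaller critical angle. For $d=3$ it depends on choosing a static slice. A finite region on a suitably bent slice of the zero-temperature bath has a compact island, however weak gravity on the brane may be.

### Future directions

We have not determined $\theta_{\rm cov}$ exactly for $d\ge4$. Any improvement of the constant in eq. (3.5) would immediately improve (A). On constant-time slices of the non-extremal black hole the remaining gap is small, with $h_{\rm BH}$ and $h_+$ differing by about six percent for $d=4$.

The regions constructed on those slices in section 5.2 extend to $|\chi|=\infty$, where the two baths meet on the cylinder. Finding examples of finite hyperbolic volume would require a further estimate.

Negative DGP couplings are not covered, since eq. (4.9) uses $\lambda_b\ge0$. Massive black holes are also open. The argument of section 4.2 suggests that the isoperimetric constant of their maximal slices will again control the appearance of compact islands.

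## References

[1] D. N. Page, *Information in black hole radiation*, hep-th/9306083.

[2] G. Penington, *Entanglement wedge reconstruction and the information paradox*, arXiv:1905.08255.

[3] A. Almheiri, N. Engelhardt, D. Marolf and H. Maxfield, *The entropy of bulk quantum fields and the entanglement wedge of an evaporating black hole*, arXiv:1905.08762.

[4] A. Almheiri, R. Mahajan, J. Maldacena and Y. Zhao, *The Page curve of Hawking radiation from semiclassical geometry*, arXiv:1908.10996.

[5] A. Almheiri, R. Mahajan and J. E. Santos, *Entanglement islands in higher dimensions*, arXiv:1911.09666.

[6] H. Geng and A. Karch, *Massive islands*, arXiv:2006.02438.

[7] H. Z. Chen, R. C. Myers, D. Neuenfeld, I. A. Reyes and J. Sandor, *Quantum extremal islands made easy, Part I: Entanglement on the brane*, arXiv:2006.04851.

[8] H. Z. Chen, R. C. Myers, D. Neuenfeld, I. A. Reyes and J. Sandor, *Quantum extremal islands made easy, Part II: Black holes on the brane*, arXiv:2010.00018.

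[9] A. Karch and L. Randall, *Locally localized gravity*, hep-th/0011156.

[10] G. Dvali, G. Gabadadze and M. Porrati, *4D gravity on a brane in 5D Minkowski space*, hep-th/0005016.

[11] A. Almheiri, R. Mahajan and J. Maldacena, *Islands outside the horizon*, arXiv:1910.11077.

[12] H. Geng et al., *Information transfer with a gravitating bath*, arXiv:2012.04671.

[13] H. Geng et al., *Entanglement phase structure of a holographic BCFT in a black hole background*, arXiv:2112.09132.

[14] C. Perez-Pardavila, *Entropy of radiation with dynamical gravity*, arXiv:2302.04279.

[15] A. Karch et al., *Subregion entropy for the doubly holographic global black string*, arXiv:2303.09571.

[16] G. Grimaldi, J. Hernandez and R. C. Myers, *Quantum extremal islands made easy, Part IV: Massive black holes on the brane*, arXiv:2202.00679.

[17] D. Seminara, J. Sisti and E. Tonni, *Corner contributions to holographic entanglement entropy in AdS$_4$/BCFT$_3$*, arXiv:1708.05080; *Holographic entanglement entropy in AdS$_4$/BCFT$_3$ and the Willmore functional*, arXiv:1805.11551.

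[18] Y. Liu et al., *Entanglement of defect subregions in double holography*, arXiv:2312.08025; Y. Liu, Y. Ling and Z.-Y. Xian, *Boundary mutual information in double holography*, arXiv:2602.12627.

[19] H. Geng et al., *Inconsistency of islands in theories with long-range gravity*, arXiv:2107.03390.

[20] S. Antonini, C.-H. Chen, H. Maxfield and G. Penington, *An apologia for islands*, arXiv:2506.04311.

[21] A. C. Wall, *Maximin surfaces, and the strong subadditivity of the covariant holographic entanglement entropy*, arXiv:1211.3494.

[22] M. Freedman and M. Headrick, *Bit threads and holographic entanglement*, arXiv:1604.00354.

[23] R. Bousso and A. Shahbazi-Moghaddam, *Island finder and entropy bound*, arXiv:2101.11648.

[24] M. Headrick and V. E. Hubeny, *Covariant bit threads*, arXiv:2208.10507.

[25] V. E. Hubeny, M. Rangamani and T. Takayanagi, *A covariant holographic entanglement entropy proposal*, arXiv:0705.0016.

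[26] F. Bonsante and J.-M. Schlenker, *Maximal surfaces and the universal Teichmüller space*, Invent. Math. **182** (2010) 279.

[27] A. Seppi, G. Smith and J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.

[28] E. Trebeschi, *Constant mean curvature hypersurfaces in Anti-de Sitter space*, arXiv:2308.12167.

[29] T. Ishihara, *Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature*, Michigan Math. J. **35** (1988) 345.

[30] A. Moriani and E. Trebeschi, *On the scalar curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces*, arXiv:2411.10352.

[31] S.-T. Yau, *Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold*, Ann. Sci. École Norm. Sup. **8** (1975) 487.

[32] T. Hartman and J. Maldacena, *Time evolution of entanglement entropy from black hole interiors*, arXiv:1303.1080.
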